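\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\C{\mathbb C}
\def\dv{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\vol{\mathrm{vol}}

\begin{document}
\title{Holomorphic extension from the boundary of a generic domain in $\C^n$ along complex lines through a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal L_V$ be the family of complex lines meeting a set $V\subset\mathbb{CP}^n$. We prove that a Baire generic bounded domain in $\C^n$ with $C^\infty$ boundary has the following property, for all $V$ at once. Holomorphic extendibility along the lines of $\mathcal L_V$ characterizes the continuous boundary values of holomorphic functions if and only if $V$ spans at least a hyperplane. In $\C^2$ any two points suffice, as conjectured by Globevnik. In every dimension, Agranovsky's conjecture on $n+1$ points holds for generic domains with one point to spare. We also prove that \emph{every} bounded convex domain with $C^\infty$ boundary contains at most $4n-2$ points whose lines suffice for smooth functions.
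\end{abstract}

\section{Introduction and the main results}

Boundary values of holomorphic functions can be recognized by their extendibility along all complex lines. This was shown for the ball in \cite{AV} and for general domains in \cite{St}. The lines meeting an open set are already enough \cite{AS}. The present article is concerned with the lines through a finite set, on domains without symmetry.

We first fix the terminology. Throughout, $n\ge2$ and $\Omega\subset\C^n$ is a bounded domain with $C^\infty$ boundary. The algebra $A(\partial\Omega)$ consists of the boundary values of functions continuous on $\overline\Omega$ and holomorphic in $\Omega$. A function $f\in C(\partial\Omega)$ \emph{extends along} a complex line $L$ if $f|_{L\cap\partial\Omega}$ has a continuous extension to $L\cap\overline\Omega$ that is holomorphic in $L\cap\Omega$. For a nonempty set $V\subset\mathbb{CP}^n$, let $\mathcal L_V$ be the family of lines meeting $V$, and let $\langle V\rangle$ be the projective span of $V$. Points at infinity correspond to bunches of parallel lines. The family $\mathcal L_V$ is \emph{sufficient} if every continuous function that extends along all its lines belongs to $A(\partial\Omega)$.

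One bunch $\mathcal L_a$ is never sufficient. For the ball, Agranovsky \cite{Ag} proved that two bunches suffice for real-analytic functions. In $\C^2$, Globevnik \cite{G1} showed that two interior points suffice for $C^\infty$ functions but not for $C^k$ functions. Three non-collinear interior points suffice for continuous functions (Baracco \cite{B2}; see also \cite{G2}).

Less is known for other domains. Kytmanov and Myslivets \cite{KM1,KM2} studied $n$-circular and circular domains. Lawrence \cite{L} treated lines parallel to the axes on a class of real-analytic perturbations of ellipsoids. Baracco \cite{B3} treated real-analytic data, with stationary discs in place of lines. Dinh \cite{Di} proved a theorem for generic domains, but it needs a real hypersurface in the space of lines.

Three conjectures have been proposed. According to Agranovsky \cite[Section 5]{Ag}, any $n+1$ points of $\overline\Omega$ lying in no hyperplane should suffice. Globevnik \cite[Section 10]{G1} conjectured that two points suffice for continuous functions on a generic domain in $\C^2$. Lawrence \cite{L} conjectured that the lines parallel to the $n$ axes suffice generically.

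We understand genericity in the sense of Baire category. Let $\mathcal D$ be the set of bounded domains in $\C^n$ with $C^\infty$ boundary. The domains close to $\Omega$ are those bounded by normal graphs of $C^\infty$-small functions on $\partial\Omega$. With this topology $\mathcal D$ is a Baire space. Our main result describes all sufficient families $\mathcal L_V$ for a generic domain.

\begin{theorem}\label{T:main}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal D$ such that, for every $\Omega\in\mathcal G$ and every nonempty $V\subset\mathbb{CP}^n$, the family $\mathcal L_V$ is sufficient if and only if $\dim\langle V\rangle\ge n-1$.
\end{theorem}

The points may lie inside $\Omega$, on its boundary or outside, and $\mathcal G$ does not depend on them. The case $n=2$ is Globevnik's conjecture. Taking $n$ points at infinity gives Lawrence's conjecture for smooth domains and continuous functions. Agranovsky's conjecture follows for all $\Omega\in\mathcal G$. No convexity is assumed, but the strongly convex domains form an open subset of $\mathcal D$, so the conclusion is generic among them too.

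For smooth functions, no convex domain has to be excluded.

\begin{theorem}\label{T:convex}
Every convex domain $\Omega\in\mathcal D$ contains a set $V$ of at most $4n-2$ points such that each $f\in C^\infty(\partial\Omega)$ extending along the lines of $\mathcal L_V$ belongs to $A(\partial\Omega)$. If also $\Omega\in\mathcal G$, then any two distinct points of $\Omega$ form such a set.
\end{theorem}

Here is the plan of the proofs. As in \cite{L}, duality turns the problem into one of approximating test forms. We make the approximation possible by adding a small, rapid oscillation to the boundary. Together with Baire's theorem, this gives a local Hartogs theorem for generic hypersurfaces (Theorem \ref{T:local}), from which Theorem \ref{T:main} follows. The mechanism resembles Hadamard's gap theorem and the category arguments for CR structures in \cite{JT}.

Theorem \ref{T:convex} rests on an alternative. If the boundary is nowhere real-analytic, we use the fact that a non-CR function extending along five suitable bunches forces analyticity (Lemma \ref{L:five}). Near an analytic point we use Taylor expansion along a line and extension to wedges, two tools applied to this problem by Baracco \cite{B1,B2}. The obstruction there is a meromorphic extension of $\bar z$ into a section, as in \cite{Di}.

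\section{Some lemmas}

Let $r$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Let $d\sigma$ be the surface measure and $\vol$ the volume form of $\C^n$. For complex vector fields put
$$\omega_P=\iota_P\vol,\qquad \omega_{P_1P_2}=\iota_{P_2}\iota_{P_1}\vol,\qquad Z_{P_1P_2}=(P_2r)P_1-(P_1r)P_2 .$$
On $\partial\Omega$ we have $\omega_P=(Pr)\,d\sigma$, and the field $Z_{P_1P_2}$ is tangential. The identity $df\wedge\omega_{P_1P_2}=(P_2f)\omega_{P_1}-(P_1f)\omega_{P_2}$ and Stokes' formula give
\begin{equation}\label{E:weak}
\int_{\partial\Omega}f\,d(\varphi\,\omega_{P_1P_2})=\int_{\partial\Omega}\varphi\,Z_{P_1P_2}f\,d\sigma
\end{equation}
for test functions $\varphi$. For integrable $f$, the left side defines the distribution $Z_{P_1P_2}f$.

\begin{definition}
Let $P$ be a smooth vector field on a ball $B$. A function $f\in L^1(B\cap\partial\Omega)$ \emph{extends along $P$ in $B$} if there is $F\in L^1(B\cap\Omega)$ such that
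\begin{equation}\label{E:ext}
\int_{\partial\Omega}f\psi\,\omega_P=\int_\Omega F\,d(\psi\,\omega_P)\qquad\mbox{for all }\psi\in C_c^\infty(B).
\end{equation}
\end{definition}

This is the weak form of the conditions $PF=0$, $F|_{\partial\Omega}=f$. To a point $a\in\C^n$ we attach the field $P_a=\sum(\bar z_k-\bar a_k)\partial/\partial\bar z_k$. To the point $a$ at infinity in a direction $v$ we attach $P_a=\sum\bar v_k\,\partial/\partial\bar z_k$.

\begin{lemma}\label{L:weak}
If $f\in C(\partial\Omega)$ extends along the lines of $\mathcal L_a$, then the extensions form a bounded measurable function $F_a$ on $\Omega\setminus\{a\}$. It satisfies (\ref{E:ext}) with $P=P_a$ for all $\psi\in C_c^\infty(\C^n\setminus\{a\})$.
\end{lemma}

\pf The maximum principle gives $|F_a|\le\max|f|$. By Sard's theorem, the lines transversal to $\partial\Omega$ form an open subset of full measure in $\mathcal L_a$. On these lines $F_a$ is the Cauchy integral of $f$, so it is measurable.

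Take holomorphic coordinates $(\zeta,t)\in\C\times\C^{n-1}$ in which the lines are $t={\rm const}$. Then $\psi\omega_{P_a}$ is a multiple of $d\zeta\wedge dt\wedge d\bar t$, where $dt=dt_1\wedge\dots\wedge dt_{n-1}$. The restriction of this form to $\partial\Omega$ vanishes at the critical points of $t|_{\partial\Omega}$. Hence (\ref{E:ext}) follows from Green's formula on each transversal line by integration in $t$. \qed

For $\varphi\in C_c^\infty(B)$, define $\Delta(\Omega,P_1,P_2,\varphi)$ as the infimum over $\psi_1,\psi_2\in C_c^\infty(B)$ of
$$\big\|d(\varphi\,\omega_{P_1P_2})-\psi_1\omega_{P_1}-\psi_2\omega_{P_2}\big\|_{\partial\Omega}+\sum_{j=1}^2\big\|d(\psi_j\omega_{P_j})\big\|_\Omega .$$
The norms are the suprema of the densities with respect to $d\sigma$ and $\vol$. As an infimum of continuous functions, $\Delta$ is upper semicontinuous in $(\Omega,P_1,P_2)$. If $f$ extends along $P_1$ and $P_2$, with extensions $F_1$ and $F_2$, then
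\begin{equation}\label{E:dual}
\Big|\int_{\partial\Omega}f\,d(\varphi\,\omega_{P_1P_2})\Big|\le\Delta(\Omega,P_1,P_2,\varphi)\,\big(\|f\|_1+\|F_1\|_1+\|F_2\|_1\big).
\end{equation}
The key lemma says that a small oscillation of the boundary makes $\Delta$ small.

\begin{lemma}\label{L:osc}
Fix $\Omega\in\mathcal D$, a ball $B$, a function $\varphi\in C_c^\infty(B)$, a real linear function $\theta$ and an integer $p\ge3$. Let $\mathcal P$ be a family of vector fields on $B$ with uniform bounds on the derivatives of each order. Assume that
$$\Im\big(P\theta\cdot\overline{Pr}\big)\ge c_0>0\quad\mbox{on }B\cap\partial\Omega\quad\mbox{for all }P\in\mathcal P .$$
Let $\Omega_\lambda$ be bounded by the normal graph of $\eta=2\lambda^{-p}\cos\lambda\theta$ over $\partial\Omega$. Then, for large $\lambda$,
$$\Delta(\Omega_\lambda,P_1,P_2,\varphi)\le C\lambda^{2-p}\qquad\mbox{for all }P_1,P_2\in\mathcal P .$$
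\end{lemma}

\pf Put $\delta=\lambda^{-p}$. All estimates below are uniform in $\lambda$ and $P_1,P_2$.

\emph{Step 1: normalization.} Use normal coordinates $(x,s)$, where $x\in\partial\Omega$ and $s=r$. We work in a thin collar contained in $B$, lying over a neighborhood of $\operatorname{supp}\varphi\cap\partial\Omega$. There $P_jr$ is bounded away from zero. Nonvanishing factors in $P_j$ and in $\vol$ can be absorbed in $\varphi$ and $\psi_j$. So we may assume that
$$\vol=ds\wedge d\sigma(x),\qquad P_j=\partial_s+A_j ,$$
where $A_j$ is a vector field in $x$ depending on $s$. The new function $\varphi$ depends on $P_1,P_2$, but its derivatives are uniformly bounded.

From now on $\theta$ means its restriction to $\partial\Omega$. The hypothesis becomes $\Im A_j\theta\ge c>0$ at $s=0$. With the divergence taken in $x$, we have
$$d(\psi\omega_{P_j})=\big(\partial_s\psi+\dv(\psi A_j)\big)\vol .$$

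Parametrize the graph $s=\eta(x)$ by $x$. The form $\psi\omega_{P_j}$ pulls back to $(\Phi_j\psi)\,d\sigma$, where
$$\Phi_j\psi=\psi\,(1-A_j\eta)\big|_{s=\eta(x)} .$$
The form $\omega_{P_1P_2}$ pulls back to $\iota_{A_2-A_1}d\sigma+d\eta\wedge\iota_{A_2}\iota_{A_1}d\sigma$, evaluated at $s=\eta(x)$. The derivatives of $\eta$ of order $k$ are $O(\delta\lambda^k)$. Hence on the graph
\begin{equation}\label{E:target}
d(\varphi\,\omega_{P_1P_2})=\big(\dv(\varphi_0Y)+O(\delta\lambda^2)\big)\,d\sigma ,
\end{equation}
where $\varphi_0$ and $Y$ are the values of $\varphi$ and $A_2-A_1$ at $s=0$.

\emph{Step 2: approximate solutions.} Let $u=b(x)e^{ik\lambda\theta}$, where $k\in\{1,2\}$ and $b$ is supported in $\operatorname{supp}\varphi_0$ and has bounded derivatives. Put $q=2p+1$. By recursion on the coefficients, we find polynomials $\Theta,\beta$ in $s$ of degree $q$ such that
$$\Theta|_{s=0}=\theta,\quad P_j\Theta=O(s^q),\qquad \beta|_{s=0}=b,\quad \partial_s\beta+\dv(\beta A_j)=O(s^q).$$
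The coefficients of $\beta$ are supported in $\operatorname{supp}b$. Since $\partial_s\Theta=-A_j\theta$ at $s=0$, we have $\Im\Theta\ge c|s|/2$ for $-s_1\le s\le0$, with a fixed small $s_1$. Let $\chi\in C_c^\infty(-s_1,s_1)$ equal $1$ near $0$, and set
$$\mathcal E_ju=\chi(s)\,\beta\,e^{ik\lambda\Theta}.$$

The density of $d(\mathcal E_ju\,\omega_{P_j})$ is $O(\lambda|s|^qe^{-k\lambda\Im\Theta})$. For $s\le0$ the exponential is at most $e^{-c\lambda|s|/2}$, and for $0\le s\le2\delta$ it is bounded. Therefore
\begin{equation}\label{E:inside}
\|d(\mathcal E_ju\,\omega_{P_j})\|_{\Omega_\lambda}=O(\lambda^{1-q})=O(\delta^2).
\end{equation}

At $s=0$ we have $\partial_s\mathcal E_ju=-\dv(uA_j)$. For $|s|\le2\delta$ we have $\partial_s^2\mathcal E_ju=O(\lambda^2)$. Taylor's formula gives, with $A_j$ taken at $s=0$,
\begin{equation}\label{E:flux}
\Phi_j\mathcal E_ju=u-\dv(\eta uA_j)+O(\delta^2\lambda^2).
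\end{equation}

\emph{Step 3: resonance.} Take $u=\varphi_0e^{i\lambda\theta}$. Then $\eta u=\delta\varphi_0+\delta\varphi_0e^{2i\lambda\theta}$, and the first term does not oscillate. By (\ref{E:flux}),
$$\Phi_1\mathcal E_1u-\Phi_2\mathcal E_2u=\delta\,\dv(\varphi_0Y)+\delta v+O(\delta^2\lambda^2),$$
where $v=\dv(\varphi_0e^{2i\lambda\theta}Y)$. The function $v/\lambda$ has the form considered in Step 2, with $k=2$. Put $\mathcal E_1v=\lambda\mathcal E_1(v/\lambda)$. Then (\ref{E:flux}) gives $\Phi_1\mathcal E_1v=v+O(\delta\lambda^2)$. Now choose
$$\psi_1=\delta^{-1}\mathcal E_1u-\mathcal E_1v,\qquad \psi_2=-\delta^{-1}\mathcal E_2u .$$
We obtain $\Phi_1\psi_1+\Phi_2\psi_2=\dv(\varphi_0Y)+O(\delta\lambda^2)$. By (\ref{E:target}), the boundary term in $\Delta$ is $O(\delta\lambda^2)$. By (\ref{E:inside}), the interior terms are $O(\delta)$. \qed

The last lemma of this section controls the tangencies between the lines and the boundary.

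\begin{lemma}\label{L:contact}
There is an open dense set $\mathcal G_1\subset\mathcal D$ such that, for $\Omega\in\mathcal G_1$ and every $a\in\mathbb{CP}^n$, the function $P_ar$ on $\partial\Omega\setminus\{a\}$ has no zero of infinite order.
\end{lemma}

\pf Let $\mathcal G_1$ consist of the domains for which $r$ does not vanish to order $4n$ or more along any real line. This set is open by compactness.

To prove density, take a global defining function $\rho$ of $\Omega$. Consider a point $x\in\C^n$, a unit vector $v$ and a real polynomial $h$ of degree less than $4n$. Send $(x,v,h)$ to the first $4n$ Taylor coefficients of $s\mapsto(\rho+h)(x+sv)$ at $s=0$. This map is a submersion, and $(x,v)$ runs over a manifold of dimension $4n-1$. By Sard's theorem, for almost every $h$ the map has no zeros. Taking $h$ small proves density.

Suppose that $P_ar|_{\partial\Omega}$ is flat at $x\ne a$. Then $(P_a+\overline{P_a})r$ is a smooth multiple of $r$ plus a function flat at $x$. So $r$ vanishes to infinite order along the integral curve of $P_a+\overline{P_a}$ through $x$. That curve lies on a real line, hence $\Omega\notin\mathcal G_1$. \qed

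\section{Proof of Theorem \ref{T:main}}

We begin with the local statement. It is not restricted to lines.

\begin{theorem}\label{T:local}
There is a dense $G_\delta$ set $\mathcal G_0\subset\mathcal D$ with the following property. Let $\Omega\in\mathcal G_0$ and $x\in\partial\Omega$. Let $P_1,P_2$ be real-analytic vector fields of type $(0,1)$ near $x$, with $P_jr(x)\ne0$. If an integrable function $f$ extends along $P_1$ and $P_2$ in a ball around $x$, then $Z_{P_1P_2}f=0$ near $x$.
\end{theorem}

\pf Consider the following countably many data:
\begin{itemize}
\item a ball $B$ with rational center and radius;
\item a real linear function $\theta$ with rational coefficients;
\item positive integers $m$ and $k$;
\item a function $\varphi$ from a fixed countable $C^1$-dense subset of $C_c^\infty(\frac12B)$, where $\frac12B$ is the concentric ball of half the radius.
\end{itemize}
Let $\mathcal K$ be the set of $(0,1)$ fields on $B$ whose coefficients have derivatives $\partial^\alpha$ bounded by $m^{|\alpha|+1}\alpha!$ for all $\alpha$. This set is compact in $C^\infty(B)$. Put
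$$\mathcal K(\Omega)=\big\{P\in\mathcal K:\ \Im(P\theta\cdot\overline{Pr})\ge1/m\ \mbox{ on }B\cap\partial\Omega\big\},$$
$$\mathcal O=\big\{\Omega\in\mathcal D:\ \Delta(\Omega,P_1,P_2,\varphi)<1/k\ \mbox{ for all }P_1,P_2\in\mathcal K(\Omega)\big\}.$$

\emph{The set $\mathcal O$ is open.} Let $\Omega_i\to\Omega$, and let $P_1^i,P_2^i\in\mathcal K(\Omega_i)$ give $\Delta\ge1/k$. Passing to a subsequence, $P_j^i\to P_j\in\mathcal K$. Since $B$ is open, $P_j\in\mathcal K(\Omega)$. Upper semicontinuity gives $\Delta(\Omega,P_1,P_2,\varphi)\ge1/k$, so $\Omega\notin\mathcal O$.

\emph{The set $\mathcal O$ is dense.} A neighborhood of $\Omega$ contains all normal graphs that are small in some $C^l$ norm. Take $p=l+3$ in Lemma \ref{L:osc}. Then $\Omega_\lambda$ lies in this neighborhood for large $\lambda$. Also, for large $\lambda$ every $P\in\mathcal K(\Omega_\lambda)$ satisfies $\Im(P\theta\cdot\overline{Pr})\ge1/(2m)$ on $\frac34B\cap\partial\Omega$. Lemma \ref{L:osc}, applied in $\frac34B$, shows that $\Omega_\lambda\in\mathcal O$ for large $\lambda$.

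Let $\mathcal G_0$ be the intersection of all the sets $\mathcal O$, and let $\Omega,x,P_j,f$ be as in the statement. Write $dr(x)=\Re\ell$ with $\ell$ complex linear. Since $P_j\ell=0$, we have $P_j\Im\ell=iP_j\Re\ell$. Thus for $\theta=\Im\ell$,
$$\Im(P_j\theta\cdot\overline{P_jr})=|P_jr|^2>0\quad\mbox{at }x .$$
The inequality persists near $x$ and for a nearby rational $\theta$. Hence $P_1,P_2\in\mathcal K(\Omega)$ for some large $m$ and some small rational ball $B$ with $x\in\frac12B$. It follows that $\Delta(\Omega,P_1,P_2,\varphi)=0$ for a dense set of $\varphi\in C_c^\infty(\frac12B)$. By (\ref{E:weak}) and (\ref{E:dual}), $Z_{P_1P_2}f=0$ in $\frac12B$. \qed

We now prove Theorem \ref{T:main}, with $\mathcal G=\mathcal G_0\cap\mathcal G_1$.

\medskip\noindent\emph{Sufficiency.} Choose $a_1,\dots,a_n\in V$ spanning a hyperplane $H$, and put $P_j=P_{a_j}$. Let $f\in C(\partial\Omega)$ extend along the lines of $\mathcal L_V$, and let $S$ be the support of the distribution $\bar\partial_bf$. We first show that $S$ is empty.

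Outside $H$ the fields $P_j$ are linearly independent. At the points of $\partial\Omega\setminus H$ where $g=\prod_jP_jr\ne0$, the fields $Z_{P_1P_j}$, $2\le j\le n$, form a basis of the tangential $(0,1)$ fields. Lemma \ref{L:weak} and Theorem \ref{T:local} give
$$S\subset H\cup\{g=0\}.$$

Next, $S$ cannot lie, near any of its points, in a smooth hypersurface $\{y=0\}$ of $\partial\Omega$. Suppose it does, and let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. For a tangential $(0,1)$ field $Z$ and a test function $\varphi$ with small support,
$$\langle Zf,\varphi\rangle=\langle Zf,\varphi\,\chi(y/\varepsilon)\rangle=-\int f\varphi\,(Zy)\,\varepsilon^{-1}\chi'(y/\varepsilon)\,d\sigma+o(1).$$
The right side tends to $0$ with $\varepsilon$, because $f$ is continuous and $\int\chi'=0$. This contradicts the definition of $S$.

Suppose $S\not\subset H$. By Lemma \ref{L:contact}, the order of vanishing of $g$ is finite at each point of $S\setminus H$. Choose such a point $x$ where the order $m\ge1$ is least. All derivatives of $g$ of order $m-1$ vanish on $S$ near $x$. The real or imaginary part of one of them has nonzero differential at $x$. So $S$ lies in a hypersurface near $x$, which is impossible. Thus $S\subset H$. But $H\cap\partial\Omega$ also lies locally in a smooth hypersurface of $\partial\Omega$. Hence $S=\emptyset$, and $f$ is a CR function.

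Since $\partial\Omega$ may be disconnected, we construct the extension directly. Put $a=a_1$ and consider on $\C^n\setminus\{a\}$ the current
$$T=\bar\partial(F_a1_\Omega)-f\,\bar\partial1_\Omega .$$
It is $\bar\partial$-closed because $f$ is CR, and its contraction with $P_a$ vanishes by (\ref{E:ext}). Use the coordinates $(\zeta,t)$ of Lemma \ref{L:weak}, with $\zeta$ ranging over $\C$ or $\C\setminus\{0\}$. Then $T=\sum T_k\,d\bar t_k$ and $\partial T_k/\partial\bar\zeta=0$. Since $T_k$ vanishes for large $|\zeta|$, we get $T=0$.

As $F_a$ and $f$ are bounded, $T=0$ holds across $a$ as well. Thus $F_a1_\Omega$ is the Bochner--Martinelli integral of $f$, and it is holomorphic in $\Omega$ and zero outside. By the jump formula, $F_a$ is continuous up to the boundary with boundary value $f$. So $f\in A(\partial\Omega)$.

\medskip\noindent\emph{Necessity.} This part holds for every domain. If $\dim\langle V\rangle\le n-2$, there are non-proportional affine functions $\ell_1,\ell_2$ whose homogenizations vanish on $V$. Put
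$$F=\frac{\ell_1|\ell_1|^2}{|\ell_1|^2+|\ell_2|^2},$$
with $F=0$ at the common zeros. This function is continuous. On each line of $\mathcal L_V$ the functions $\ell_1,\ell_2$ are linearly dependent, so $F$ is holomorphic there. By the maximum principle on these lines, a holomorphic extension of $F|_{\partial\Omega}$ would coincide with $F$. But $F$ is not holomorphic on any open set. This completes the proof of Theorem \ref{T:main}. \qed

\section{Lemmas for convex domains}

From now on $\Omega\in\mathcal D$ is convex, $V\subset\Omega$, and $f\in C^\infty(\partial\Omega)$ extends along the lines of $\mathcal L_V$.

For $a\in\Omega$, the lines of $\mathcal L_a$ meet $\partial\Omega$ transversally in Jordan curves, which we call \emph{$a$-circles}. Write $\partial r\cdot v=\sum r_{z_k}v_k$. By convexity, $\Re\big(\partial r(x)\cdot(x-a)\big)>0$ on $\partial\Omega$. The vector
$$X_a(x)=\frac{i(x-a)}{\partial r(x)\cdot(x-a)}$$
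is tangent to the $a$-circle through $x$, and $iX_a(x)$ points into $\Omega$.

For $a\in V$, the extensions of $f$ are Cauchy integrals of a smooth function over smoothly varying curves. So they are smooth up to the boundary, jointly in the point and the line. In particular, $F_a\in C^\infty(\overline\Omega\setminus\{a\})$.

Let $L_{ab}$ be the line through $a$ and $b$, and put $Z_{ab}=Z_{P_aP_b}$. Off $L_{ab}$, this is the tangential Cauchy--Riemann operator of the sections by complex $2$-planes containing $L_{ab}$.

\begin{lemma}\label{L:prop}
Let $a,b\in V$ be distinct. Each of the following conditions implies $f\in A(\partial\Omega)$:
\begin{enumerate}
\item $Z_{ab}f=0$ on $\partial\Omega$;
\item $V$ contains $n+1$ affinely independent points, and either $Z_{ab}f=0$ on a nonempty open subset of $\partial\Omega$, or $F_a$ is holomorphic on a nonempty open subset of $\Omega$.
\end{enumerate}
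\end{lemma}

\pf Let $W$ be the interior of the set $\{\bar\partial_bf=0\}$. We begin with two observations.

(a) In the coordinates $(\zeta,t)$, the functions $\partial F_a/\partial\bar t_k$ are holomorphic in $\zeta$. They all vanish at a boundary point exactly when $\bar\partial_bf$ does, because $P_a$ is transversal. By the uniqueness theorem, $W$ is a union of $a$-circles, and $\bar\partial F_a=0$ on the corresponding lines. The same holds for every point of $V$. Likewise, if $F_a$ is holomorphic near a point of $\Omega\setminus\{a\}$, then the $a$-circle of the line through that point lies in $W$. If $W$ is dense, then $F_a$ is holomorphic in $\Omega\setminus\{a\}$, and so $f\in A(\partial\Omega)$.

(b) Let $Q$ be a $2$-plane containing $L_{ab}$. Then any two points of $(Q\cap\partial\Omega)\setminus L_{ab}$ are joined by a chain of $a$-circles and $b$-circles.

To see this, take an $a$-circle in $Q$ not lying on $L_{ab}$. Choose coordinates $(z,w)$ in $Q$ such that $a=0$ and the circle lies on $\{w=0\}$. Then $b=(b_1,b_2)$ with $b_2\ne0$. For $t=w/z$ we have, along the circle,
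$$dt(X_b)=\frac{-ib_2}{z\;\partial r(x)\cdot(x-b)} .$$
This function has winding number $-1$. Move the circle by the flow of $X_b$ for a short time. Its $t$-image starts as the point $0$ and becomes a loop around $0$, so it sweeps out a neighborhood of $0$. Thus all nearby $a$-circles are reached. The classes of points joined by chains are therefore open in the connected set $(Q\cap\partial\Omega)\setminus L_{ab}$, and (b) follows.

Now suppose that $Z_{ab}f=0$ on an open set $U\subset\partial\Omega\setminus L_{ab}$. Let $Q\supset L_{ab}$ be a plane meeting $U$. Applying (a) and (b) inside $Q$, we see that $F_a$ is holomorphic on $(Q\cap\Omega)\setminus\{a\}$. The same is true for all nearby planes.

Choose coordinates $(z,w)\in\C\times\C^{n-1}$ with $L_{ab}=\{w=0\}$, and write these planes as $\{(z,sv):z,s\in\C\}$. Here $v$ runs over an open subset of $\C^{n-1}$. For $(z,0)$ near a point of $\Omega\setminus\{a\}$ and small $s$,
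$$F_a(z,sv)=\sum_{k\ge0}\frac{s^k}{k!}\,(v\cdot\partial_w)^kF_a(z,0).$$
The series converges uniformly by the Cauchy estimates, and its terms are holomorphic polynomials in $v$. Hence $F_a$ is holomorphic in a full neighborhood of some point of $(Q\cap\Omega)\setminus L_{ab}$. By (a) and (b), $W$ contains $(Q\cap\partial\Omega)\setminus L_{ab}$.

Under condition 1, this shows that $W$ is dense. Under condition 2, we now know that $W\neq\emptyset$. Let $a_0,\dots,a_n\in V$ be affinely independent, and let $\pi$ be the projection from $a_0$ to $\mathbb{CP}^{n-1}$. Choose homogeneous coordinates in which $\pi(a_1),\dots,\pi(a_n)$ are the coordinate points. The open set $\pi(W)$ contains a point with no zero coordinate. By (a) and (b), multiplying one coordinate of such a point by a nonzero number keeps it in $\pi(W)$. So $\pi(W)$ is dense, and hence $W$ is dense. \qed

We shall need two known facts about extension to wedges. Let $E$ be a smooth maximally real submanifold of a complex manifold with complex structure $J$. For $u\in C^\infty(E)$, let $WF_x(u)\subset T_x^*E\setminus\{0\}$ be the hypo-analytic wave-front set of Baouendi, Chang and Treves \cite{BCT}. The wave-front set of a linear combination lies in the union of the wave-front sets of its terms.

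\medskip\noindent{\bf (W1)} (\cite[Theorem 3.1]{EG}) \emph{Let $u$ be the boundary value of a smooth CR function on a submanifold $N$ with boundary $E$. If $X\in T_xE$ and $JX$ is an inward tangent vector to $N$, then $\xi(X)\ge0$ for all $\xi\in WF_x(u)$.}

\medskip\noindent{\bf (W2)} (\cite[Theorem 2.3]{BCT}; see also \cite[Section 2]{EG}) \emph{Let $\Gamma\subset T_xE$ be an acute open convex cone on which every $\xi\in WF_x(u)$ is nonnegative, and let $X\in\Gamma$. Then near $x$ the function $u$ is the boundary value of a holomorphic function in a wedge with edge $E$ whose directions include $JX$.}

\medskip
Since $u$ is smooth, the extension in (W2) is smooth up to the edge on a slightly smaller wedge \cite[Chapter VII]{BER}.

The next lemma is local and does not use convexity.

\begin{lemma}\label{L:five}
Let $M\subset\C^2$ be a smooth real hypersurface through a point $x$, and let $M^-$ be one of its sides. Let $\ell_1,\dots,\ell_5$ be pairwise non-proportional complex linear functions. Let $X_k\in T_xM$ satisfy $\ell_k(X_k)=0$, with $iX_k$ pointing transversally into $M^-$. Assume that some vector lies in the interior of the convex cone spanned by any four of the $X_k$.

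Suppose that $u\in C^\infty(M)$ has, for each $k$, a smooth extension $U_k$ to $M^-\cup M$ that is holomorphic on the level lines of $\ell_k$. If $\bar\partial_bu(x)\ne0$, then $M$ is real-analytic near $x$.
\end{lemma}

\pf Since $dz_1\wedge dz_2\wedge du\ne0$ at $x$, the graph $E\subset\C^3$ of $u$ is maximally real near $x$. We identify $E$ with $M$.

The graph $N_k$ of $U_k$ is a four-dimensional manifold with boundary $E$. It has CR dimension one, and its complex tangent lines are tangent to the graphs of $U_k$ over the level lines of $\ell_k$. The function $\bar\ell_k$ is constant on these complex curves, so it is CR on $N_k$. By (W1),
$$WF_x(\bar\ell_k)\subset\{\xi:\ \xi(X_k)\ge0\}.$$

Let $\Gamma$ be a small open convex cone contained in the cone spanned by any four of the $X_k$. Suppose that a covector $\xi$ is negative somewhere on $\Gamma$. Then $\xi(X_j)<0$ and $\xi(X_k)<0$ for two distinct indices $j,k$. Both $\bar z_1$ and $\bar z_2$ are linear combinations of $\bar\ell_j$ and $\bar\ell_k$, so $\xi$ lies in neither of their wave-front sets. By (W2), $\bar z_1$ and $\bar z_2$ extend holomorphically to a common wedge with edge $E$.

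The rest is a reflection argument. Choose real linear coordinates $y_1,\dots,y_4$ on $\C^2$ such that $M=\{y_4=h(y_1,y_2,y_3)\}$. Each $y_j|_E$ extends to a function $Y_j$ that is holomorphic in the wedge and smooth up to the edge. The map $Y=(Y_1,Y_2,Y_3)$ sends $E$ diffeomorphically onto an open subset of $\mathbb R^3$. Its differential at $x$ is complex linear, hence invertible. So $Y$ maps a smaller wedge biholomorphically onto a set containing a straight wedge with edge in $\mathbb R^3$. There $Y_4\circ Y^{-1}$ is holomorphic and has the real boundary values $h$. By reflection and the edge-of-the-wedge theorem, $h$ is real-analytic. \qed

For a smooth Jordan domain $D\subset\C$, let $\mathcal N(D)$ be the field of quotients of functions holomorphic in $D$ and smooth on $\overline D$. We view its elements as functions defined almost everywhere on $\partial D$. This field is closed under the derivative $d/dz$ along $\partial D$. We call a line $L$ meeting $\Omega$ \emph{exceptional} if $\bar z\in\mathcal N(L\cap\Omega)$, where $z$ is an affine coordinate on $L$.

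\begin{lemma}\label{L:flat}
If a non-exceptional line $L$ contains three distinct points $a,b,b'$ of $V$, then $\bar\partial F_a$ vanishes to infinite order on $(L\cap\Omega)\setminus\{a\}$.
\end{lemma}

\pf Take coordinates $(z,w)\in\C\times\C^{n-1}$ with $L=\{w=0\}$. Put $D=L\cap\Omega$ and identify points of $L$ with their $z$-coordinates. For $c\in\{a,b,b'\}$, consider the extension of $f$ along the line $w=(z-c)t$, and let $G_c(z,t)$ be its gradient in $\bar t$. This vector function is holomorphic in $z$ and smooth up to the boundary. We must show that $G_a$ is flat at $t=0$.

On $\partial\Omega$ near $\partial D$, let $g$ be the vector with components
$$g_j=\Big(\frac{\partial}{\partial\bar w_j}-\frac{r_{\bar w_j}}{r_{\bar z}}\frac{\partial}{\partial\bar z}\Big)f .$$
It does not depend on $c$. Since $\nabla_{\bar w}F_c=G_c/(\bar z-\bar c)$ and $\partial F_c/\partial\bar z=-\bar t\cdot\nabla_{\bar w}F_c$, we have
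\begin{equation}\label{E:g}
(\bar z-\bar c)\,g=\big(I+O(|t|)\big)G_c .
\end{equation}

Suppose that the three functions $G_c$ are not all flat at $t=0$. Let $m$ be the lowest degree occurring in their Taylor expansions in $t,\bar t$. Then
$$G_c=\sum_{|\alpha|+|\beta|=m}h^c_{\alpha\beta}(z)\,t^\alpha\bar t^\beta+O(|t|^{m+1}),$$
with coefficients holomorphic in $D$ and smooth on $\overline D$. For $z\in\partial D$ and small $w$, there is a point $(z+O(|w|),w)$ on $\partial\Omega$. Evaluate (\ref{E:g}) at this point. The coefficient of $w^\alpha\bar w^\beta$ in the leading part of $g$ is
$$h^c_{\alpha\beta}(z)\,(z-c)^{-|\alpha|}\,(\bar z-\bar c)^{-|\beta|-1},$$
and it must be the same for all three $c$. Choose a component of one such coefficient that is not identically zero, and put $k=|\beta|+1$. We obtain
$$\Big(\frac{\bar z-\bar b}{\bar z-\bar a}\Big)^k\in\mathcal N(D),\qquad \Big(\frac{\bar z-\bar b'}{\bar z-\bar a}\Big)^k\in\mathcal N(D).$$
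The quotient of the logarithmic derivatives of these two functions is a nonzero constant times $(\bar z-\bar b')/(\bar z-\bar b)$. Hence $\bar z\in\mathcal N(D)$, contrary to the hypothesis. \qed

Let $R$ be the set of points near which $\partial\Omega$ is real-analytic and strongly convex.

\begin{lemma}\label{L:line}
If $R\ne\emptyset$ and $\Omega$ is not a complex affine image of the ball, then some non-exceptional line meets both $\Omega$ and $R$.
\end{lemma}

\pf Suppose first that $\mu=\sum r_{z_jz_k}(x)e_je_k\ne0$ for some $x\in R$ and some complex tangent vector $e$ at $x$. Let $\nu$ be the outer unit normal at $x$. Consider the lines $z\mapsto x-\varepsilon^2\nu+\varepsilon ze$ and their sections $D_\varepsilon$. For small $\varepsilon$, the boundaries of these sections lie in $R$.

Restrict $\varepsilon^{-2}r$ to the line, and replace $\bar z$ by an independent variable $s$. As $\varepsilon\to0$, the resulting holomorphic functions converge locally uniformly on $\C^2$ to
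$$\alpha zs+\tfrac12(\mu z^2+\bar\mu s^2)-1 .$$
Here $\alpha>|\mu|$ by strong convexity. So $D_\varepsilon$ converges to the ellipse $\alpha|z|^2+\Re\mu z^2<1$. The discriminant of the limit with respect to $s$ is $(\alpha^2-|\mu|^2)z^2+2\bar\mu$. It has two simple zeros. At these zeros $\alpha|z|^2+\Re\mu z^2=2|\mu|/(\alpha+|\mu|)<1$, so they lie inside the ellipse.

Apply the Weierstrass preparation theorem on a large fixed bidisc, and then Hurwitz's theorem. For small $\varepsilon$ we get $\bar z^2+p_\varepsilon(z)\bar z+q_\varepsilon(z)=0$ on $\partial D_\varepsilon$, where $p_\varepsilon,q_\varepsilon$ are holomorphic near $\overline{D_\varepsilon}$ and $p_\varepsilon^2-4q_\varepsilon$ has a simple zero in $D_\varepsilon$. If $\bar z$ belonged to $\mathcal N(D_\varepsilon)$, then $p_\varepsilon^2-4q_\varepsilon=(2\bar z+p_\varepsilon)^2$ would be the square of a meromorphic function in $D_\varepsilon$. So the line is not exceptional.

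Now suppose that $\mu=0$ for all $x\in R$ and all $e$. A real-analytic hypersurface with definite Levi form and with this property lies locally in a Hermitian quadric \cite{DT,Bo}. That is, an open piece $R'$ of $R$ lies in $\{q=0\}$, where $q\not\equiv0$ is a real polynomial of degree at most one in $z$ and in $\bar z$. If $q$ vanished on all of $\partial\Omega$, then $\Omega$ would be a complex affine image of the ball. So $q(x')\ne0$ at some $x'\in\partial\Omega$.

The complex line through $x'$ and a point of $R'$ meets $\Omega$, by strong convexity at that point. Let $D$ be its section. The function $q$ vanishes on an arc of $\partial D$, but not on all of $\partial D$. If $\bar z\in\mathcal N(D)$, then $q|_{\partial D}\in\mathcal N(D)$, which contradicts the uniqueness theorem. So this line is not exceptional. \qed

\section{Proof of Theorem \ref{T:convex}}

If $\Omega\in\mathcal G$ and $a\ne b$ lie in $\Omega$, then Theorem \ref{T:local} gives $Z_{ab}f=0$, and Lemma \ref{L:prop} applies. This proves the second assertion.

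Two points also suffice if $\Omega$ is a complex affine image of the ball. Indeed, by Globevnik's theorem \cite{G1}, a $C^\infty$ function on the sphere in $\C^2$ that extends along the lines through two interior points extends holomorphically to the ball. Applied in the planes containing $L_{ab}$, it gives $Z_{ab}f=0$, and Lemma \ref{L:prop} applies again. For all other domains we distinguish two cases.

\medskip\noindent\emph{Case 1: $R=\emptyset$.} Let $x_0$ be a point at which $\partial\Omega$ is strongly convex, for instance a point farthest from the origin. Choose affine coordinates such that $0\in\Omega$ and $x_0=(0,\dots,0,1)$. Let $e_j$ be the coordinate vectors. Let $V$ consist of one point of $\Omega\setminus\{z_n=0\}$ together with the points $\alpha_ke_j$, where
$$\alpha_k=\varepsilon(e^{2\pi ik/5}-1),\qquad 0\le k\le4,\quad 1\le j\le n-1 .$$
Since $\alpha_0=0$, the set $V$ has $4n-2$ points. It contains $n+1$ affinely independent points.

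Fix $j$. For $x\in\partial\Omega$ near $x_0$, let $Q$ be the plane spanned by $x$ and $e_j$. The map $\alpha\mapsto X_{\alpha e_j}(x)$ is holomorphic and has nonzero derivative at $0$. It takes values in the complex affine line $\{X\in Q:\partial r(x)\cdot X=i\}$, which lies in $T_x(Q\cap\partial\Omega)$ and misses $0$. So for small $\varepsilon$ the five vectors $X_{\alpha_ke_j}(x)$ are the vertices of an almost regular pentagon in this line. Its center is interior to the convex hull of any four vertices. Fix $\varepsilon$ so that this holds for all $j$ and all $x$ near $x_0$.

Suppose $f\notin A(\partial\Omega)$. By Lemma \ref{L:prop}, each function $Z_{0,\alpha_1e_j}f$ is nonzero on a dense open set. Choose a small open set $U\subset\partial\Omega$ near $x_0$ on which all of them are nonzero. Pass to the projective coordinates
$$u=(z_1/z_n,\dots,z_{n-1}/z_n,1/z_n).$$
The planes containing the $z_j$-axis become parallel to the $(u_j,u_n)$-plane. In each of them, the lines through $\alpha_ke_j$ become the level lines of $u_j-\alpha_ku_n$. By Lemma \ref{L:five}, the sections of $U$ by these planes are real-analytic.

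The $u_n$-direction is transversal to $\partial\Omega$. After a rotation of $u_n$, the boundary near $x_0$ is a graph $\Im u_n=h(u_1,\dots,u_{n-1},\Re u_n)$. We have shown that, on an open set, the smooth function $h$ is real-analytic in each real variable separately. This open set is the union of its relatively closed subsets
$$\big\{\,|\partial_l^{\,k}h|\le m^{k+1}k!\ \mbox{ for all }k\mbox{ and }l\,\big\},\qquad m=1,2,\dots,$$
where $\partial_l$ is the derivative in the $l$-th real variable. By Baire's theorem, one of these subsets has nonempty interior. Such uniform bounds on the pure derivatives imply joint real-analyticity \cite{Br}. Hence $R\ne\emptyset$, a contradiction.

\medskip\noindent\emph{Case 2: $R\ne\emptyset$.} By Lemma \ref{L:line}, there is a non-exceptional line $L$ meeting $\Omega$ and passing through a point $x_0\in R$. Choose distinct points $a,b,b'\in L\cap\Omega$.

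The map $c\mapsto X_c(x_0)$ is an open map from $\Omega$ to the affine hyperplane $\{\partial r(x_0)\cdot X=i\}$ of $T_{x_0}\partial\Omega$. So we can choose $c_1,\dots,c_{2n-1}\in\Omega$ such that the vectors $X_{c_k}(x_0)$ form a basis of $T_{x_0}\partial\Omega$ and $X_a(x_0)$ is interior to the cone they span. Put
$$V=\{a,b,b',c_1,\dots,c_{2n-1}\}.$$
This set has at most $2n+2\le4n-2$ points. Its affine span contains $x_0$, and the vectors $x_0-c_k$ span $\C^n$. So $V$ contains $n+1$ affinely independent points.

Near $x_0$, the boundary is a maximally real submanifold $E$ of its complexification. The inclusion $E\subset\C^n$ extends to a holomorphic map $\kappa$. For $c\in V$, the flow $\phi_c^s$ of the real-analytic field $X_c$ extends to small complex times $s$. Put
$$N_c=\{\phi_c^s(x):\ x\in E,\ |s|\mbox{ small},\ \Im s\ge0\}.$$
The map $\kappa$ sends each half-disc $s\mapsto\phi^s_c(x)$ holomorphically into the line through $c$ and $x$. Since $iX_c$ points into $\Omega$, it maps $N_c$ by a real-analytic diffeomorphism onto a neighborhood of $x_0$ in $\overline\Omega$. Hence $F_c\circ\kappa$ is a smooth CR function on $N_c$ with boundary value $f$.

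By (W1), every $\xi\in WF_{x_0}(f)$ is nonnegative on all the vectors $X_{c_k}(x_0)$. By (W2), $f$ extends holomorphically to a wedge containing $N_a\setminus E$ near $x_0$. By the uniqueness theorem, this extension agrees with $F_a\circ\kappa$ on each half-disc of $N_a$. Therefore $F_a$ is real-analytic in $\Omega$ near $x_0$.

By Lemma \ref{L:flat}, $\bar\partial F_a$ vanishes to infinite order on $L$. So it vanishes on an open subset of $\Omega$, and Lemma \ref{L:prop} gives $f\in A(\partial\Omega)$. This completes the proof of Theorem \ref{T:convex}. \qed

\section{Concluding remarks}

\begin{itemize}
\item Some domains must be excluded in Theorem \ref{T:main}. The function $z_2^2/\bar z_2$ on the unit sphere of $\C^2$ extends along every line meeting the $z_1$-axis inside the ball \cite{G1}.

\item The local statement of Theorem \ref{T:local} fails at every real-analytic boundary point. By the Cauchy--Kovalevskaya theorem, every real-analytic function extends there along every transversal real-analytic field. Thus the domains in $\mathcal G$ have nowhere analytic boundaries. Lemma \ref{L:five} is a converse for smooth functions: under its cone condition, a function extends along five families of parallel lines and is not CR at a point only if the hypersurface is real-analytic there.

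\item The results above do not decide Agranovsky's conjecture for each individual convex domain. Theorem \ref{T:main} omits a meager set of domains. Theorem \ref{T:convex} covers all smooth convex domains, but it needs smooth functions and specially chosen points. It would be interesting to know whether Lemma \ref{L:five} has an analog for continuous functions.
\end{itemize}

\end{document}
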